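# Optimal Learning of Linear Correlated Equilibrium in General Convex Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized algorithm with $O(d\sqrt T)$ linear swap regret over any convex body in $\mathbb R^d$. It uses only oracle access to the body and runs in polynomial time, preprocessing included. This answers a question of Anagnostides, Farina, Fishelson, Luo and Schneider, whose algorithm needs the John ellipsoid. We also determine the minimax linear swap regret, up to absolute constants, for every $d$ and $T$. The natural guess $\min\{T,d\sqrt T\}$ is false: at $T=d^2$ the answer is $T/\log\log d$. The rate $d\sqrt T$ is tight once $T\ge d^2(\log\log d)^2$, whereas the previous lower bound required $T=\Omega(d^4)$.

## 1 Introduction

In a *convex game*, each player picks a point of a convex body and the payoffs are multilinear. Normal-form, Bayesian and extensive-form games all have this form. A *linear correlated equilibrium* is a distribution over strategy profiles from which no player gains by applying an affine self-map of her strategy set. Repeated play approaches these equilibria when every player has small *linear swap regret*.

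Daskalakis, Farina, Fishelson, Pipis and Schneider [DFFPS25] showed that this regret can be minimized in polynomial time from an oracle for the strategy set, even though recognizing a self-map can take exponentially many queries. Their bound is $O(d^4\sqrt T)$. Anagnostides, Farina, Fishelson, Luo and Schneider [AFFLS26] obtained $O(d\sqrt T)$ for losses bounded by one, with a matching lower bound when $T=\Omega(d^4)$. Their algorithm starts from the John ellipsoid, which cannot be computed efficiently from an oracle. They leave the following question open.

> **Motivating Question 1:** *Can regret $O(d\sqrt T)$ be achieved in polynomial time from oracle access alone?*

The bound $d\sqrt T$ becomes nontrivial at $T\approx d^2$, far below the horizons covered by the known lower bound.

> **Motivating Question 2:** *Is the minimax linear swap regret $\Theta(\min\{T,d\sqrt T\})$ for all $d$ and $T$?*

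The first answer is yes. The second is no, and we find the correct rate.

**Theorem 1.1** (Informal; see Theorem 3.6). *Given oracle access to a convex body in $\mathbb R^d$, a randomized learner achieves linear swap regret $O(d\sqrt T)$ with high probability. Its time per round is polynomial in $d$ and $\log T$.*

**Theorem 1.2.** *For all $d,T\ge1$, the minimax linear swap regret over convex bodies in $\mathbb R^d$ is*
$$
\operatorname{Reg}^*(d,T)=\Theta\left(\min\left\{d\sqrt T,\ \frac{T}{L(d,T)}\right\}\right),\qquad L(d,T):=\ln\left(2+\frac{\ln d}{\ln(2+d^2/T)}\right).
$$

For large $d$, the formula reads as follows.

| Horizon | Order of the minimax regret |
|---|---|
| $T\le d^{3/2}$ | $T$ |
| $T=d^{2-\alpha}$ with $1/\log d\le\alpha\le1/2$ | $T/\log(1/\alpha)$ |
| $d^2\le T\le d^2(\log\log d)^2$ | $T/\log\log d$ |
| $T\ge d^2(\log\log d)^2$ | $d\sqrt T$ |

If all players run the algorithm of Theorem 1.1, their empirical play is an $\epsilon$-approximate linear correlated equilibrium after $O(d^2/\epsilon^2)$ rounds, with high probability. Here $d$ is the largest dimension of a strategy set. In the normalization of [DFFPS25], with an isotropic body and losses in $[-1,1]^d$, Theorem 1.1 improves $O(d^4\sqrt T)$ to $O(d^{5/2}\sqrt T)$.

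One gap remains. In the window $d^{2-o(1)}\le T\le d^2(\log\log d)^2$, our oracle-efficient algorithm is only guaranteed to be within a factor $O(\log\log d)$ of optimal. The learner that attains the exact rate there uses the John ellipsoid.

### 1.1 Technical Approach

**Replacing the John ellipsoid.** An approximate John ellipsoid can be learned online, but the standard determinant argument loses logarithmic factors. We instead use a perturbed-leader potential over a *shell*, a tractable superset of the deviations. The Gaussian perturbation is enlarged along strategies and losses as they appear. Enlargements are made at several scales, and their costs form a convergent series. The only preconditioning is the $\ell$-position, which an oracle does allow us to compute.

**Beating the trivial bound below $d^2$.** We play the average of $k$ learners, each of which competes with all affine images of the previous one. The regrets telescope to $O(T/k)$. We also keep the outputs of the $i$-th learner in effective dimension about $d^{1-2^{-i}}$. The chain can therefore have length about $\log\log d$ before it needs $d^2$ rounds.

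**The lower bound.** The adversary arranges time as a tree, with a gradually revealed secret at each node. Polynomial fingerprints let an affine map read off how much of a secret the learner knew when it acted. This forces the learner to play the current leaf, which a second affine map then exploits. The fingerprints have polynomial size, so a tree of depth $O(\log\log d)$ suffices.

### 1.2 Related Work

The closest work is [AFFLS26], from which we take three ingredients:

- the use of response-based approachability [BS15], in Lemma 2.1;
- the Frobenius bound on self-maps from John's decomposition, in Section 4;
- the product with a cube, in Section 5.

Shells come from [DFFPS25], which builds on the framework of Gordon, Greenwald and Marks [GGM08]. Farina and Perdomo [FP26] give another efficient algorithm, whose bound depends on norm parameters of the body. Pollatos and Marchesi [PM26] obtain faster rates in self-play on explicit polytopes, whereas our setting is adversarial.

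Gaussian smoothing of potentials is developed in [ALST14], and Wei [Wei26] uses adaptive Gaussian perturbations for linear bandits. The $\ell$-position is due to Lewis [Lew79] and Figiel and Tomczak-Jaegermann [FT79], and was used algorithmically in [DV12]. The two-sided estimate in Lemma 3.3 is inspired by Shampoo [GKS18]. Counting updates by determinant growth is standard, for example in [CMP16].

Averaging a chain of learners follows [DDFG24, PR24] and the expected fixed points of [ZAFS24]. Projecting only for the current input appears in [LACL16]. Trees whose rewards increase with depth underlie the swap regret lower bounds of [DDFG24, PR24], which [DFGSZ24] embeds in low dimension for nonlinear deviations.

## 2 Preliminaries

### 2.1 Notation

We write $|\cdot|$ for the Euclidean norm, $B_2$ for its unit ball, and $\|\cdot\|_F$ for the Frobenius norm. A symmetric convex body $K$ has gauge $\|\cdot\|_K$ and polar $K^\circ$. The letters $\xi,\zeta$ denote standard Gaussian vectors. Implied constants are absolute, and we do not optimize them.

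### 2.2 Linear Swap Regret

Let $P\subset\mathbb R^d$ be a convex body, and let $\Phi$ be the set of affine maps from $P$ to itself. In round $t$ the learner plays $p_t\in P$ and then sees a loss $\ell_t$, normalized so that $|\langle\ell_t,p\rangle|\le1$ on $P$. Define
$$
\operatorname{LinSwapReg}=\max_{\phi\in\Phi}\sum_{t=1}^T\langle\ell_t,p_t-\phi(p_t)\rangle\le 2T,
$$
$$
\operatorname{Reg}^*(d,T)=\sup_P\ \inf_{\text{learner}}\ \sup_{\ell_1,\dots,\ell_T}\mathbb E[\operatorname{LinSwapReg}].
$$
Our upper bounds also hold against adaptive adversaries and for affine losses.

### 2.3 Oracle Access

As in the main text of [DFFPS25], we use real arithmetic and exact separation and optimization oracles for $P$. We also assume exact Gaussian sampling. We are given a ball of radius $r$ inside $P$ and a ball of radius $R$ containing it.

We use the following standard fact [GLS93]. Over a convex body with an oracle and known inner and outer balls, a Lipschitz convex function can be minimized to accuracy $\tau$. The time is polynomial in the dimension and in the logarithms of $1/\tau$, the radii and the Lipschitz constant. This applies equally to the polar of a symmetric body.

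### 2.4 From Linear Swap Regret to Balancing Matrices

After translating and scaling, $B_2\subseteq P\subseteq(2R/r)B_2$. Put $n=d+1$, identify $P$ with $P\times\{1\}\subset\mathbb R^n$, and let
$$
X=\operatorname{conv}(P\cup-P),\qquad Y=X^\circ .
$$
Then $B_2\subseteq X\subseteq(2R/r+1)B_2$, and every loss is a point of $Y$. Each $\phi\in\Phi$ extends to a linear map with $\phi X\subseteq X$. Hence $M_\phi:=(I-\phi)/2$ satisfies
$$
|y^\top M_\phi x|\le1\qquad(x\in X,\ y\in Y).\tag{1}
$$
The regret against $\phi$ is $2\sum_t\ell_t^\top M_\phi p_t$.

**Lemma 2.1** (Response step [BS15, AFFLS26]). *Given a matrix $W$ and $\tau>0$, one can compute in polynomial time points $x,x'\in P$ and $y'\in Y$ such that $g(y):=yx^\top-y'x'^\top$ satisfies*
$$
\langle W,g(y)\rangle\le\tau\quad\text{and}\quad y^\top M_\phi x\le\langle M_\phi,g(y)\rangle\qquad\text{for all }y\in Y,\ \phi\in\Phi .
$$

*Proof.* Solve the bilinear game $\min_{x\in P}\max_{y\in Y}y^\top Wx$ to duality gap $\tau$. This gives $x,y'$ with $y^\top Wx\le y'^\top Wx''+\tau$ for all $y\in Y$ and $x''\in P$. Let $x'$ minimize the loss $y'$ over $P$. Taking $x''=x'$ gives the first claim. The second follows from $y'^\top M_\phi x'=\frac12\langle y',x'-\phi x'\rangle\le0$. ∎

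## 3 Linear Swap Regret Minimization from Oracle Access

This section proves Theorem 1.1. We first precondition $X$ and $Y$ (Section 3.1). We then define the potential (Section 3.2) and the rule for enlarging its noise (Section 3.3), and assemble the algorithm (Section 3.4).

### 3.1 A Computable Position

**Lemma 3.1.** *Let $K\subset\mathbb R^n$ be a symmetric convex body with an oracle, and suppose $\kappa^{-1}B_2\subseteq K\subseteq\kappa B_2$. In time $\operatorname{poly}(n,\log\kappa,\log(1/\delta))$ one can find, with probability at least $1-\delta$, an invertible linear image $K'$ of $K$ with*
$$
\rho^{-1}B_2\subseteq K'\subseteq B_2,\qquad \mathbb E\|\xi\|_{K'}\le32n,\qquad\text{where }\rho:=41n.
$$

*Proof.* For a matrix $Q$, let $\nu(Q)=\mathbb E\|Q\xi\|_K$. Conditioning on $\langle u,\xi\rangle$ and applying Jensen's inequality gives
$$
\|Qu\|_K\le\sqrt{\pi/2}\;\nu(Q)\qquad(|u|=1).\tag{2}
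$$
Let $Q$ minimize $J(Q)=\nu(Q)-\ln\det Q$ over positive definite matrices, up to additive error $1$. Appendix A shows how to find such a matrix.

Comparing $Q$ with $Q/2$ gives $\nu(Q)/2\le n\ln2+1$, so $\nu(Q)\le4n$.

Next fix $x\in K$ and compare $Q$ with $\tilde Q=(Q^2+xx^\top)^{1/2}$. The vector $\tilde Q\xi$ has the law of $Q\xi+zx$, with $z$ an independent standard normal. Hence $\nu(\tilde Q)\le\nu(Q)+1$. Meanwhile $\ln\det$ increases by $\frac12\ln(1+|Q^{-1}x|^2)$. This increase is therefore at most $2$, so $|Q^{-1}x|\le8$.

Take $K'=(8Q)^{-1}K$. The inner ball follows from (2). ∎

We apply the lemma to $X$ and to $Y$ separately, and express each bilinear form $M_\phi$ in the new coordinates. Inequality (1), the formula for the regret and the conclusions of Lemma 2.1 are unchanged. For the rest of this section, both $X$ and $Y$ satisfy the conclusion of Lemma 3.1. They need no longer be polar to each other.

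### 3.2 Shells and the Perturbed Potential

The learner keeps finite lists $\mathsf X\subset X$ and $\mathsf Y\subset Y$, whose entries carry weights $c\in[0,1]$. Initially each list consists of $e_1/\rho,\dots,e_n/\rho$ with weight $1$. The lists define a shell and a Gaussian matrix:
$$
S=\{M:\ \|Mx\|_{Y^\circ}\le1\ \ \forall x\in\mathsf X,\quad\|M^\top y\|_{X^\circ}\le1\ \ \forall y\in\mathsf Y\},
$$
$$
\Xi=\sum_{x\in\mathsf X}c_x\,\zeta_xx^\top+\sum_{y\in\mathsf Y}c_y\,y\,\xi_y^\top ,
$$
where all the $\zeta_x$ and $\xi_y$ are independent.

By (1), $S$ contains every $M_\phi$. It also contains the unit Frobenius ball. The initial entries ensure that $\|M\|_F\le D:=n\rho^2$ on $S$.

Put $A=\sum_xc_x^2xx^\top$ and $B=\sum_yc_y^2yy^\top$, so that $A,B\succeq\rho^{-2}I$. The covariance operator of $\Xi$ is $\Sigma(Z)=BZ+ZA$. Write $\|g\|_*^2=\langle g,\Sigma^{-1}g\rangle$.

With $\mu=D^{-2}$, define
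$$
h_S(V)=\max_{M\in S}\Big\{\langle M,V\rangle-\frac\mu2\|M\|_F^2\Big\},\qquad F(U)=\mathbb E\,h_S(U+\Xi).
$$
The maximizer $M_S(V)=\nabla h_S(V)$ is the Euclidean projection of $V/\mu$ onto $S$. For a step size $\eta$, we also set
$$
v(U,x)=\mathbb E\|M_S(U+\Xi)x\|_{Y^\circ}^2,\qquad\chi(U,g)=\eta^{-1}\langle\nabla F(U+\eta g)-\nabla F(U),g\rangle .
$$

**Lemma 3.2.** *The following hold for every $U$.*

1. *$F(U)\ge0$, and $F(U)\ge\langle M_\phi,U\rangle-\frac12$ for all $\phi\in\Phi$. Initially $F(0)\le64n^2$.*
2. *Appending an entry of weight $c$ to either list raises $F(U)$ by at most $32nc$.*
3. *If $x\in X$ and $v(U,x)\ge4$, then appending $x$ with weight $0$ lowers $F(U)$ by at least $\mu/2$.*
4. *If $\|g\|_*\le8$ and $\eta\le1/8$, then $\chi(U,g)\le12\big(\mathbb E\langle M_S(U+\Xi),g\rangle^2\big)^{1/2}$.*

*Proof.* The lower bounds in part 1 follow by taking $M=0$ and $M=M_\phi$ in the definition of $h_S$.

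If $x\in\mathsf X$ and $M\in S$, then $\langle M,\zeta x^\top\rangle\le\|\zeta\|_Y$, whose mean is at most $32n$. The same holds for entries of $\mathsf Y$. This gives the initial bound. Since shrinking $S$ can only lower $h_S$, it also gives part 2.

For part 3, let $S'\subseteq S$ be the new shell, and write $M=M_S(V)$ and $M'=M_{S'}(V)$. Strong concavity gives
$$
h_S(V)-h_{S'}(V)\ge\tfrac\mu2\|M-M'\|_F^2 .
$$
Since $\|M'x\|_{Y^\circ}\le1$ and $X,Y\subseteq B_2$, we have $\|Mx\|_{Y^\circ}\le1+\|M-M'\|_F$. Take $V=U+\Xi$. Minkowski's inequality and $v(U,x)\ge4$ give $\mathbb E\|M-M'\|_F^2\ge1$, as required.

For part 4, the law of $\Xi+\eta g$ has density
$$
\Lambda=\exp\big(\eta\langle\Sigma^{-1}g,\Xi\rangle-\eta^2\|g\|_*^2/2\big)
$$
relative to that of $\Xi$. Hence $\eta\,\chi(U,g)=\mathbb E[(\Lambda-1)\langle M_S(U+\Xi),g\rangle]$. Now $\mathbb E(\Lambda-1)^2=e^{\eta^2\|g\|_*^2}-1\le128\eta^2$, and Cauchy–Schwarz finishes the proof. ∎

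### 3.3 Enlarging the Noise at Several Scales

Let $j_0=\lceil\log_{16}\rho^2\rceil$. Call $x\in X$ *covered* if
$$
x^\top(A+16^{-j}I)^{-1}x\le2^j\qquad\text{for }j=1,\dots,j_0 .
$$
Define covered points of $Y$ in the same way, using $B$. A *repair at scale $j$* takes a point that violates the $j$-th inequality and appends it to its list with weight $2^{-j/2}$.

**Lemma 3.3.** *If $x\in X$ and $y\in Y$ are covered, then $\|yx^\top\|_*\le4$.*

*Proof.* Every eigenvalue $a$ of $A$ is at least $16^{-j_0}$. If $a\ge1$, then $a^{-1/2}\le1$. Otherwise $a\in[16^{-j},16^{1-j}]$ for some $1\le j\le j_0$, and
$$
a^{-1/2}\le\frac{17}4\cdot\frac{4^{-j}}{a+16^{-j}} .
$$
Therefore
$$
x^\top A^{-1/2}x\le1+\frac{17}4\sum_{j\ge1}4^{-j}2^j=\frac{21}4 ,
$$
and likewise $y^\top B^{-1/2}y\le21/4$. In eigenbases of $B$ and $A$, with eigenvalues $b_i$ and $a_l$,
$$
\|yx^\top\|_*^2=\sum_{i,l}\frac{y_i^2x_l^2}{b_i+a_l}\le\frac12\,(y^\top B^{-1/2}y)(x^\top A^{-1/2}x)\le16 .\qquad∎
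$$

**Lemma 3.4.** *Any sequence of repairs has length $O(n\log^2n)$ and total weight $O(n)$.*

*Proof.* Consider the list $\mathsf X$ and a scale $j$. Let $A_j\preceq A$ be the sum of the terms $2^{-j}xx^\top$ added by repairs at this scale. Each such repair multiplies $\det(I+16^jA_j)$ by
$$
1+2^{-j}x^\top(A_j+16^{-j}I)^{-1}x>2 .
$$
After $un$ repairs we have $\operatorname{tr}A_j\le un2^{-j}$. The AM–GM inequality then gives $2^u\le1+8^ju$.

If $u\ge4$, the right side is at most $2\cdot8^j\,2^{u/2}$, so $u\le6j+2$. In all cases $u\le8j$. The list thus receives at most $\sum_{j\le j_0}8jn$ repairs, of total weight at most $8n\sum_jj2^{-j/2}=O(n)$. The same argument applies to $\mathsf Y$. ∎

### 3.4 Minimizing Linear Swap Regret

Assume $T\ge64n^2$, since otherwise any play has regret at most $2T\le16n\sqrt T$. Set $\eta=n/\sqrt T\le1/8$.

Let $\hat F,\hat v,\hat\chi$ be the versions of $F,v,\chi$ in which the expectation is replaced by an average over $N$ independent copies of $\Xi$. Call the sample *good* if
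$$
|\hat F(U)-F(U)|\le\mu/8,\qquad|\hat v(U,x)-v(U,x)|\le1,\qquad|\hat\chi(U,g)-\chi(U,g)|\le1
$$
simultaneously for all $\|U\|_F\le2T$, $|x|\le1$ and $\|g\|_F\le2$.

**Lemma 3.5.** *For fixed lists of total weight $O(n)$, a sample of size $N=\operatorname{poly}(n)\log(T/\delta')$ is good with probability at least $1-\delta'$.*

The proof is a net argument, given in Appendix A.

> **Algorithm 1.** Put $X$ and $Y$ in the position of Lemma 3.1, initialize the lists, and set $U=0$. Draw a sample, and draw a fresh one whenever a list changes. In each round $t$:
>
> 1. Compute $W$ with $\|W-\nabla\hat F(U)\|_F\le\eta/4$. Obtain $x,x',y'$ and $g(\cdot)$ from Lemma 2.1 with $\tau=\eta/2$.
> 2. Estimate $\hat v(U,x)$ and $\hat v(U,x')$ to within $1$. If an estimate exceeds $6$, append that point to $\mathsf X$ with weight $0$ (a *cut*) and return to step 1.
> 3. Play $p_t=x$ and observe $\ell_t$.
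> 4. If $x,x',\ell_t,y'$ are all covered, set $U\leftarrow U+\eta\,g(\ell_t)$ (an *ordinary round*). Otherwise make one repair and leave $U$ unchanged.

**Theorem 3.6.** *Against any adaptive adversary, Algorithm 1 guarantees $\operatorname{LinSwapReg}=O(d\sqrt T)$ with probability at least $1-\delta$. Its preprocessing and each of its rounds take time $\operatorname{poly}(d,\log T,\log(R/r),\log(1/\delta))$.*

*Proof.* Suppose that the preprocessing succeeds and that all samples drawn so far are good. Since $\|g(\ell_t)\|_F\le2$, we always have $\|U\|_F\le2T$. We track the value $\hat F(U)\ge0$, which starts at no more than $64n^2+1$.

*Ordinary rounds.* Let $g=g(\ell_t)$. Lemma 3.3 gives $\|g\|_*\le8$. Since no cut occurred in the last pass through step 2, both $v(U,x)$ and $v(U,x')$ are at most $8$.

For every $M$ we have $|\langle M,g\rangle|\le\|Mx\|_{Y^\circ}+\|Mx'\|_{Y^\circ}$. Part 4 of Lemma 3.2 therefore gives $\chi(U,g)\le72$. Step 1 ensures that $\langle\nabla\hat F(U),g\rangle\le\eta$. By convexity,
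$$
\hat F(U+\eta g)-\hat F(U)\le\eta\langle\nabla\hat F(U+\eta g),g\rangle=\eta\langle\nabla\hat F(U),g\rangle+\eta^2\hat\chi(U,g)\le74\eta^2 .
$$
These rounds add at most $74n^2$ in total.

*Repairs.* A repair of weight $c$, together with resampling, adds at most $32nc+\mu/4$. By Lemma 3.4, repairs add $O(n^2)$ in total.

*Cuts.* A cut occurs only at a point where $v>4$. By part 3 of Lemma 3.2, the cut and the resampling together lower $\hat F(U)$ by at least $\mu/4$.

It follows that $\hat F(U)=O(n^2)$ throughout, and that there are $O(n^2/\mu)$ cuts. The number of samples drawn is thus below a fixed polynomial $\Gamma(n)$. Take $\delta'=\delta/(2\Gamma)$ in Lemma 3.5, and let the preprocessing fail with probability at most $\delta/2$. A union bound over the first $\Gamma$ samples justifies our supposition with probability at least $1-\delta$. If the algorithm ever needs more samples, it plays arbitrarily from then on.

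Now fix $\phi\in\Phi$. By Lemma 2.1 and part 1 of Lemma 3.2, the ordinary rounds contribute at most
$$
\frac2\eta\langle M_\phi,U\rangle\le\frac2\eta\big(\hat F(U)+1\big)=O(n\sqrt T)
$$
to the regret. The other rounds contribute $O(n\log^2n)$, which is $O(n\sqrt T)$ because $T\ge64n^2$.

Finally, the lists have polynomial length, and $S$ lies between balls of radii $1$ and $D$. Both $\nabla\hat F(U)$ and $\hat v$ are computed from $N$ projections onto $S$. Each projection is a strongly convex program, so it can be computed to the required accuracy in polynomial time. ∎

**Remark 3.7.** Linear swap regret is subadditive over time intervals, so doubling removes the need to know $T$. Taking $\delta=1/(2T)$ gives $\operatorname{Reg}^*(d,T)=O(d\sqrt T)$.

## 4 Sublinear Regret on Short Horizons

We now prove that $\operatorname{Reg}^*(d,T)=O(T/L(d,T))$. We return to the setting of Section 2.4, where $Y=X^\circ$. Choose coordinates in which $\sqrt nB_2$ is the ellipsoid of least volume containing $X$.

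John's theorem [Joh48] provides points $u_j\in X$ and convex weights $c_j$ with $\sum_jc_ju_ju_j^\top=I$. Hence, for $x\in X$, $\ell\in Y$ and $\phi\in\Phi$,
$$
|x|^2\le n,\qquad|\ell|^2=\sum_jc_j\langle\ell,u_j\rangle^2\le1,\qquad\|\phi\|_F^2=\sum_jc_j|\phi u_j|^2\le n.\tag{3}
$$

### 4.1 A Learner with Low-Complexity Outputs

A *$\beta$-coded sequence* consists of points $x_t\in P$ and codes $z_t$ with $|z_t|\le1$, such that some matrix $C$ satisfies
$$
x_t=Cz_t\ \text{ for all }t,\qquad\|\phi C\|_F^2\le\beta\ \text{ for all }\phi\in\Phi .
$$
The matrix $C$ may depend on the entire run.

**Lemma 4.1.** *Let $0<\epsilon\le1$ and $T\ge\beta/\epsilon^2$. There is a deterministic learner that receives a $\beta$-coded sequence $(x_t,z_t)$ online and outputs a $16n\sqrt{\beta/\epsilon}$-coded sequence $(x'_t,z'_t)$. It produces $(x'_t,z'_t)$ before seeing $\ell_t$, and*
$$
\sum_t\langle\ell_t,x'_t-\phi x_t\rangle\le2\epsilon T\qquad\text{for all }\phi\in\Phi .
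$$

*Proof.* Put $\eta=\beta/(\epsilon T)\le\epsilon$ and $\lambda=8\sqrt{\beta/\epsilon}$. Start with $\Psi=0$ and $H=\lambda I$. In round $t$, do the following.

1. Project $\Psi$, in Frobenius norm, onto $\{\Psi:\Psi z_t\in P\}$. Output $x'_t=p:=\Psi z_t$.
2. If $p^\top H^{-1}p>1$, call $p$ an *anchor*, set $Q_t=\lambda\big(H^{-1}-(H+pp^\top)^{-1}\big)$, and replace $H$ by $H+pp^\top$. Otherwise set $Q_t=0$.
3. After seeing $\ell_t$, set $w=\eta\ell_t+\frac12Q_tp$ and replace $\Psi$ by $\Psi-wz_t^\top$.

Each $Q_t$ is positive semidefinite, and $\sum_tQ_t\preceq I$ by telescoping. At an anchor, let $\tau>1$ be the value of $p^\top H^{-1}p$ before the update. The Sherman–Morrison formula gives
$$
p^\top Q_tp=\lambda\tau^2/(1+\tau)\ge\lambda/2 .
$$

Fix $\phi$, and put $\Theta=\phi C$ and $q=\Theta z_t=\phi x_t\in P$. Step 1 does not increase $\|\Psi-\Theta\|_F^2$. Step 3 increases it by at most $-2\langle w,p-q\rangle+|w|^2$. We have
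$$
|w|^2\le2\eta^2+\tfrac12p^\top Q_tp,\qquad p^\top Q_tq\le\tfrac14p^\top Q_tp+q^\top Q_tq,\qquad q^\top Q_tq\le\operatorname{tr}(\Theta^\top Q_t\Theta).
$$
So the increase is at most
$$
-2\eta\langle\ell_t,p-q\rangle-\tfrac14p^\top Q_tp+\operatorname{tr}(\Theta^\top Q_t\Theta)+2\eta^2 .
$$
Let $K$ be the number of anchors. Summing over $t$ and using $\|\Theta\|_F^2\le\beta$ gives
$$
2\eta\sum_t\langle\ell_t,x'_t-\phi x_t\rangle+\frac{K\lambda}8\le2\beta+2\eta^2T.\tag{4}
$$
The regret is therefore at most $\beta/\eta+\eta T\le2\epsilon T$.

The regret is also at least $-2T$. Hence (4) gives $K\lambda/8\le2\beta+6\eta T\le8\beta/\epsilon$, that is, $K\le\lambda$.

It remains to code the outputs. Let $C'$ consist of the columns of $\sqrt\lambda I$ followed by the anchors. By (3),
$$
\|\phi C'\|_F^2\le n(\lambda+K)\le16n\sqrt{\beta/\epsilon}.
$$
Let $C'_t$ be the part of $C'$ known after step 2 of round $t$, so that $H=C'_tC_t'^\top$. Take $z'_t=C_t'^\top H^{-1}p$, padded with zeros. Then $C'z'_t=p$ and $|z'_t|^2=p^\top H^{-1}p\le1$. ∎

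### 4.2 Chaining the Learners

**Theorem 4.2.** *If $k\ge1$ is an integer and $T\ge256k^3n^{2-2^{-k}}$, then a deterministic learner achieves $\operatorname{LinSwapReg}\le4T/k$. Consequently $\operatorname{Reg}^*(d,T)=O(T/L(d,T))$.*

*Proof.* Let $x^0_t$ be a fixed point of $P$, with code $1$. By (3), this sequence is $\beta_0$-coded with $\beta_0=n$. Apply Lemma 4.1 repeatedly with $\epsilon=1/k$ to obtain sequences $x^1,\dots,x^k$.

With $\beta_*=256kn^2$, the code parameters satisfy $\beta_{i+1}=\sqrt{\beta_i\beta_*}$. Thus
$$
\beta_i=\beta_*(n/\beta_*)^{2^{-i}}\le\beta_*\,n^{-2^{-i}} ,
$$
and the hypothesis $T\ge k^2\beta_i$ of the lemma holds at every level.

Play $p_t=\frac1k\sum_{i=0}^{k-1}x^i_t$. For every $\phi\in\Phi$,
$$
\sum_t\langle\ell_t,p_t-\phi p_t\rangle=\frac1k\sum_t\langle\ell_t,x^0_t-x^k_t\rangle+\frac1k\sum_{i=0}^{k-1}\sum_t\langle\ell_t,x_t^{i+1}-\phi x^i_t\rangle\le\frac{4T}k .
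$$

For the last claim, let $\omega=\ln d/\ln(2+d^2/T)$. If $\omega$ is below a sufficiently large constant, the trivial bound $2T$ suffices. Otherwise take $k=\lfloor\frac12\log_2\omega\rfloor=\Theta(L(d,T))$. Then
$$
n^{2^{-k}}\ge d^{1/\sqrt\omega}=(2+d^2/T)^{\sqrt\omega}\ge2^{\sqrt\omega-1}\,\frac{d^2}T\ge256k^3\,\frac{n^2}T ,
$$
so the first claim applies. ∎

## 5 A Matching Lower Bound for Every Horizon

We construct fingerprints (Section 5.1), place them on a tree (Section 5.2), and choose the shape of the tree (Section 5.3). The bodies are centrally symmetric and the adversary is oblivious.

### 5.1 Fingerprints

Let $N\ge2$ be a power of two and let $q=N^3$. For $a\in\mathbb F_q^N$ and $j\le N$, define the polynomial $a^{(j)}(z)=\sum_{i\le j}a_iz^{i-1}$. Let $\psi(a)$ be the indicator vector of the set
$$
\{(j,z,a^{(j)}(z)):\ j\in[N],\ z\in\mathbb F_q\}\subset[N]\times\mathbb F_q^2 .
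$$
Put $G_N=\operatorname{conv}\{\pm\psi(a):a\in\mathbb F_q^N\}$. This is a symmetric body in its span, which has dimension at most $N^7$.

For a uniformly random *secret* $\sigma\in\mathbb F_q^N$, define the linear functionals
$$
f_j(x)=\frac1q\sum_{z\in\mathbb F_q}x\big(j,z,\sigma^{(j)}(z)\big)\quad(j\le N),\qquad f_{N+1}=0 .
$$
Note that $f_j$ depends only on $\sigma_1,\dots,\sigma_j$, and that $f_j(\psi(\sigma))=1$ for $j\le N$.

**Lemma 5.1.** *For fixed $x\in G_N$ and $j\le N$,*
$$
|f_j(x)|\le1,\qquad\sum_{i=1}^N|f_i(x)-f_{i+1}(x)|\le1+\frac1N,\qquad\big|\mathbb E[f_{j+1}(x)\mid\sigma_1,\dots,\sigma_j]\big|\le\frac2{N^2}.
$$

*Proof.* By convexity and symmetry, we may take $x=\psi(a)$. Then $f_j(x)$ is the fraction of points where $a^{(j)}$ and $\sigma^{(j)}$ agree. It equals $1$ if $a$ and $\sigma$ share their first $j$ symbols. Otherwise it lies in $[0,N/q]=[0,N^{-2}]$.

The sequence $(f_i(x))$ therefore has at most one step of size up to $1$, and all its other steps have size at most $N^{-2}$. The last bound holds because $a_{j+1}=\sigma_{j+1}$ has conditional probability $1/q$. ∎

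### 5.2 A Tree of Secrets

Consider a tree with $m$ leaves at height $0$ and its root at height $k$. Each node at height $h\ge1$ has $N_h$ ordered children. Call the tree *admissible* if each $N_h$ is a power of two with $N_h\ge256h^2$.

Give each node $v$ at height $h\ge1$ a copy $G_v$ of $G_{N_h}$ and an independent secret $\sigma_v$, with functionals $f_{v,j}$. Give each leaf $w$ the body $G_w=[-1,1]$. Let
$$
Z=\Big\{(x_v)_v:\ \sum_v\|x_v\|_{G_v}\le1\Big\}.
$$
Let $x^*_v\in Z$ be the point supported on block $v$ whose value there is $\psi(\sigma_v)$, or $1$ if $v$ is a leaf.

**Proposition 5.2.** *For an admissible tree, an integer $b\ge1$ and $T\ge mb$, there is a distribution over loss sequences on $Z\times[-1,1]^b$ against which every learner has expected linear swap regret*
$$
\Omega\big(\min\{T/k,\ \sqrt{mbT}\}\big).
$$

*Proof.* By discarding at most half of the rounds, we may assume $T=mb\,n_0$ for an integer $n_0$.

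*The losses.* The adversary visits the leaves from left to right, spending $bn_0$ rounds at each. Define
$$
r_0=1,\qquad r_{h-1}-r_h=\Delta_h:=\frac18\Big(\frac1k+\frac1{h^2}\Big),
$$
so that $r_h\in[2/3,1]$.

Suppose round $t$ lies in leaf $w$. For $h\ge1$, let $v$ be the ancestor of $w$ at height $h$, and suppose $w$ lies in the subtree of its $j$-th child. Put $f_t^h(x)=f_{v,j}(x_v)$. Also put $f^0_t(x)=x_w$. The *reward* of $(x,u)\in Z\times[-1,1]^b$ is
$$
\sum_{h=0}^kr_hf^h_t(x)+s_t\,u_{i(t)} .
$$
Here the $s_t$ are independent uniform signs, and $i(t)$ takes each value in $[b]$ exactly $n_0$ times in each leaf. The loss is $-\frac12$ times the reward, so it is bounded by $1$. If $v$ has height $h$, then $x^*_v$ earns $r_h$ while the adversary is in the subtree of $v$, and $0$ at all other times.

Let $(x_t,u_t)$ be the learner's play, and let $\mathcal R$ be twice its expected regret. Then $\mathcal R$ is at least the expected gain in reward from any affine self-map, including one that depends on the secrets and signs. Define
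$$
a_h=\sum_t\mathbb E f^h_t(x_t),\qquad \theta_h=\sum_t\ \sum_{v\text{ at height }h}\mathbb E\|x_{t,v}\|_{G_v}.
$$
Note that $\sum_h\theta_h\le T$.

*Step 1: the learner earns little at internal nodes.* For a node $v$ at height $h\ge1$, with children $v_1,\dots,v_{N_h}$, consider the linear map
$$
x_v\longmapsto\frac1{1+1/N_h}\sum_j\big(f_{v,j}-f_{v,j+1}\big)(x_v)\;x^*_{v_j}.
$$
By Lemma 5.1, it does not increase the norm. Applying it to all blocks at any chosen set of heights, and leaving the other blocks unchanged, gives a linear self-map of $Z$.

Consider a round $t$ in the subtree of $v_j$. The reward of block $v$ changes from $r_hf_{v,j}(x_{t,v})$ to
$$
\frac{r_{h-1}}{1+1/N_h}\big(f_{v,j}-f_{v,j+1}\big)(x_{t,v}).
$$
The other blocks at height $h$ earn zero both before and after the change.

The play $x_t$ and the first $j$ symbols of $\sigma_v$ are jointly independent of its $(j+1)$-st symbol. By Lemma 5.1, the expected gain from height $h$ is therefore at least
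$$
\Delta_ha_h-\frac{2\theta_h}{N_h}\ \ge\ \Delta_h\Big(a_h-\frac{\theta_h}{16}\Big),
$$
where we used admissibility. Choose the heights at which the right side is positive. Since $\Delta_h\ge1/(8k)$, we obtain
$$
\sum_{h\ge1}\max\{a_h,0\}\le8k\mathcal R+T/16 .
$$

*Step 2: the learner must play the leaves.* The map $(x,u)\mapsto(x^*_{\rm root},u)$ gives
$$
\mathcal R\ge\tfrac23T-a_0-\sum_{h\ge1}\max\{a_h,0\}.
$$
If $\mathcal R\ge T/(90k)$, we are done. Otherwise Step 1 gives $a_0\ge\frac23T-\frac1{16}T-(8k+1)\mathcal R\ge T/2$.

*Step 3: exploiting the leaves.* Let $S_{w,i}$ be the sum of the $n_0$ signs used for coordinate $i$ in leaf $w$, and put $\gamma=(2n_0)^{-1/2}$. Define
$$
(x,u)\longmapsto\Big(x,\ \Big(\sum_{w\text{ leaf}}x_w\sin(\gamma S_{w,i})\Big)_{i\le b}\Big).
$$
This is a self-map because $\sum_w|x_w|\le1$.

Consider a round $t$ in leaf $w$, with $i=i(t)$. The sign $s_t$ is independent of the learner's play at time $t$ and of all the other signs. So the learner's own cube reward has mean zero, as does the contribution of every leaf other than $w$. The expected gain is
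$$
\mathbb E\big[s_t\,x_{t,w}\sin(\gamma S_{w,i})\big]=\sin\gamma\cdot\mathbb E\big[x_{t,w}\cos(\gamma(S_{w,i}-s_t))\big]\ge\sin\gamma\cdot\Big(\mathbb E x_{t,w}-\frac14\Big).
$$
The last step uses $|x_{t,w}|\le1$ and $\mathbb E[1-\cos(\gamma(S_{w,i}-s_t))]\le\gamma^2n_0/2=1/4$. Summing over $t$,
$$
\mathcal R\ge\sin\gamma\cdot\Big(a_0-\frac T4\Big)\ge\frac{T}{8\sqrt{n_0}}=\frac18\sqrt{mbT}.\qquad∎
$$

### 5.3 Choosing the Tree

**Lemma 5.3.** *For integers $s\ge8$ and $u\ge128$, there is an admissible tree with $2^s$ leaves, height $k=O(\ln(2+s/u))$, and $\dim Z\le2^{s+7u}$.*

*Proof.* Starting from $s$, repeatedly replace the current value $s'$ by $s'-\lfloor s'/8\rfloor$, as long as $s'>u$. Write the resulting values as $s=s_k>\dots>s_1$. Put $s_0=0$ and $N_h=2^{s_h-s_{h-1}}$. Each step multiplies the value by at most $15/16$, which gives the bound on $k$.

We have $s_1\ge\min\{s,7u/8\}\ge8$, so $N_1\ge256$. For $h\ge2$ we have $\log_2N_h=\lfloor s_h/8\rfloor\ge16$, and hence $s_h\ge128+16(h-2)$. It follows that $\log_2N_h\ge12+2h$, so the tree is admissible.

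There are $2^{s-s_h}$ nodes at height $h$. Since $s_1\le u$ and the $s_h$ are distinct integers,
$$
\dim Z\le2^s\Big(1+2^{6s_1}+\sum_{h\ge2}2^{-s_h/8}\Big)\le2^{s+7u}.\qquad∎
$$

**Theorem 5.4.** *For all $d,T\ge1$, we have $\operatorname{Reg}^*(d,T)=\Omega(\min\{d\sqrt T,\ T/L(d,T)\})$.*

*Proof.* On the cube $[-1,1]^d$, spread random signs evenly over $\min\{d,T\}$ coordinates. By Khintchine's inequality, constant maps already force expected regret $\Omega(\min\{T,\sqrt{dT}\})$. This suffices if $d\le2^{910}$ or $T\le256d$.

Otherwise set
$$
b=\lfloor d/2\rfloor,\qquad s=\big\lfloor\log_2\min\{T/b,\ 2^{-896}b\}\big\rfloor,\qquad u=\Big\lfloor\tfrac17\log_2(b/2^s)\Big\rfloor .
$$
Then $s\ge8$, $u\ge128$, $T\ge2^sb$ and $2^{s+7u}\le b$. With the tree of Lemma 5.3, the body of Proposition 5.2 has dimension at most $d$. Pad it to dimension $d$ with cube coordinates that receive no loss.

We have $s\le\log_2d$. Also $b/2^s\ge\max\{b^2/T,2^{896}\}$, so $u=\Omega(\ln(2+d^2/T))$. Hence $k=O(L(d,T))$. Finally, $\sqrt{2^sbT}=\Omega(\min\{T,d\sqrt T\})$. Proposition 5.2 gives the claim. ∎

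Theorems 3.6, 4.2 and 5.4 together prove Theorem 1.2.

## A Replacing Expectations by Samples

We use Gaussian concentration: a $\lambda$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(2\lambda^2)}$.

**Finding $Q$ in Lemma 3.1.** By (2), $J$ tends to infinity as $Q$ becomes singular or unbounded, so it has a minimizer $Q^*$. The two comparisons in the proof of Lemma 3.1 give $\nu(Q^*)\le4n$ and $K\subseteq8Q^*B_2$. Together with (2), they place $Q^*$ in the set
$$
\mathcal Q=\{Q:\ (8\kappa)^{-1}I\preceq Q\preceq6n\kappa I\}.
$$

Let $\hat\nu(Q)=\frac1N\sum_{i\le N}\|Q\xi_i\|_K$, and let $\epsilon=1/(100n)$. If $\nu(Q)=1$, then (2) shows that $\hat\nu(Q)$ is a $\sqrt{\pi/(2N)}$-Lipschitz function of the samples. The function $\nu$ is a norm on a space of dimension $n^2$, so its unit sphere has an $(\epsilon/4)$-net with at most $(12/\epsilon)^{n^2}$ points.

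For $N=\operatorname{poly}(n)\log(2/\delta)$, with probability at least $1-\delta$, we have $|\hat\nu-\nu|\le\epsilon/4$ on the whole net. Since $\hat\nu$ is a seminorm, this implies $|\hat\nu-\nu|\le\epsilon\nu$ everywhere.

Let $\hat Q$ minimize the convex function $\hat J=\hat\nu-\ln\det$ over $\mathcal Q$ to within $1/2$. Then
$$
J\big((1-\epsilon)\hat Q\big)\le\hat J(\hat Q)-n\ln(1-\epsilon)\le J(Q^*)+4n\epsilon+\tfrac12+2n\epsilon<J(Q^*)+1 .
$$
So $Q=(1-\epsilon)\hat Q$ is as required. ∎

**Proof of Lemma 3.5.** Fix $U$, $x$ and $g$.

- The terms averaged in $\hat v$ lie in $[0,D^2]$.
- The terms averaged in $\hat\chi$ lie in $[0,4/\mu]$, because $M_S$ is monotone and $(1/\mu)$-Lipschitz.
- The function $h_S$ is $D$-Lipschitz, and $\|\Sigma\|\le\operatorname{tr}A+\operatorname{tr}B=O(n)$. Hence $\hat F(U)$ is an $O(D\sqrt{n/N})$-Lipschitz function of a standard Gaussian vector.

By Hoeffding's inequality and Gaussian concentration, each of the three averages deviates from its mean by more than $\mu/16$ with probability at most $2e^{-N/\operatorname{poly}(n)}$.

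The three averages and their means are $(\operatorname{poly}(n)/\eta)$-Lipschitz in $(U,x,g)$ on the stated domain, and $1/\eta\le\sqrt T$. A union bound over a net of $(nT)^{O(n^2)}$ points completes the proof. ∎
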